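# A short proof of the Kübler–Weth spectral asymptotics for the Hénon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kübler and Weth proved $C^1$ expansions, as $\alpha\to\infty$, for the negative eigenvalues of the linearized Hénon equation at its radial nodal solutions. We give a short proof by elementary ODE methods. We take the phase angle of the solution as the independent variable. This fixes the position of its zeros and removes the main difficulty of the original proof, the non-differentiability of $u\mapsto|u|^{p-2}$. The argument also shows that the eigenvalues are real analytic and have a convergent expansion at $\alpha=\infty$. We then deduce the nonradial bifurcation theorem of Kübler and Weth for every $p>2$.

## 1. Introduction

Fix $N\ge3$, $p>2$ and an integer $K\ge1$. Let $B\subset\mathbb R^N$ be the unit ball, and put
$$f(u)=|u|^{p-2}u,\qquad m=\frac1{p-2},\qquad \alpha_p=\max\Big\{0,\frac{(N-2)p-2N}{2}\Big\}.$$
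For $\alpha>\alpha_p$, the Hénon problem
$$-\Delta u=|x|^\alpha f(u)\ \text{ in }B,\qquad u=0\ \text{ on }\partial B \tag{H}$$
has a unique radial solution $u_\alpha\in C^2(\overline B)$ with $K$ nodal domains and $u_\alpha(0)>0$. The limit problem
$$-U''=e^{-t}f(U)\ \text{ on }[0,\infty),\qquad U(0)=0$$
has a unique bounded solution $U_\infty$ with $K-1$ zeros in $(0,\infty)$ and $U_\infty'(0)>0$. Both facts are known [7, 8, 9], and both are reproved below.

Let $L^\alpha=-\Delta-|x|^\alpha f'(u_\alpha)$. We consider the eigenvalue problems
$$L^\alpha\Phi=\frac{\mu}{|x|^2}\Phi,\qquad \Phi\in H^1_{0,\mathrm{rad}}(B), \tag{1}$$
understood weakly, and
$$-\Psi''-e^{-t}f'(U_\infty)\Psi=\nu\Psi,\qquad \Psi(0)=0,\quad \Psi\in L^\infty(0,\infty). \tag{2}$$

Throughout, "analytic" means real analytic. At a boundary point of the domain, it means that the function extends analytically to a full neighbourhood.

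**Theorem 1.** *There are analytic functions $\nu_1<\dots<\nu_K<0$ on $[0,2m)$, depending only on $p$ and $K$, with the following properties. The negative eigenvalues of (2) are exactly the numbers $\nu_i^*=\nu_i(0)$. For every $\alpha>\alpha_p$, the negative eigenvalues of (1) are exactly*
$$\mu_i(\alpha)=(\alpha+2)^2\,\nu_i\Big(\frac{N-2}{\alpha+2}\Big),\qquad i=1,\dots,K. \tag{3}$$
*In particular, each $\mu_i$ is analytic on $(\alpha_p,\infty)$. With $c_i^*=4\nu_i(0)+(N-2)\nu_i'(0)$, we have*
$$\mu_i(\alpha)=\nu_i^*\alpha^2+c_i^*\alpha+O(1),\qquad \mu_i'(\alpha)=2\nu_i^*\alpha+c_i^*+O(\alpha^{-2}) \tag{4}$$
*as $\alpha\to\infty$. Hence there is $\alpha^*>\alpha_p$ such that all the $\mu_i$ are strictly decreasing on $[\alpha^*,\infty)$.*

Put $\lambda_\ell=\ell(\ell+N-2)$. For each integer $\ell\ge0$ with $\lambda_\ell>-\mu_i(\alpha^*)$, Theorem 1 gives a unique $\alpha_{i,\ell}>\alpha^*$ with $\mu_i(\alpha_{i,\ell})+\lambda_\ell=0$. These values tend to infinity with $\ell$.

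**Theorem 2.** *Let $p>2$, and let $\bar\alpha=\alpha_{i,\ell}$ be one of these values.*

*(a) The solution $u_{\bar\alpha}$ is degenerate, and $u_\alpha$ is nondegenerate for all other $\alpha$ near $\bar\alpha$. The Morse index strictly increases as $\alpha$ crosses $\bar\alpha$.*

*(b) There are $\alpha_n\to\bar\alpha$ and nonradial solutions $u^n$ of (H) with $\alpha=\alpha_n$ such that $u^n\to u_{\bar\alpha}$ in $C^2(\overline B)$. Each $u^n$ has exactly $K$ nodal domains. One contains $0$ and is homeomorphic to a ball, and the others are homeomorphic to annuli.*

### Previous results

Nagasaki [8] proved the existence and uniqueness of $u_\alpha$. Amadori and Gladiali [1, 2] showed that (1) has exactly $K$ negative eigenvalues and expressed the Morse index through them.

Kübler and Weth [7, Theorem 1.3] proved that the $\mu_i$ are $C^1$ and satisfy (4) with remainders $o(\alpha)$ and $o(1)$. They deduced Theorem 2(a). Using [6], they also obtained Theorem 2(b) for $p<2N/(N-2)$; see [7, Corollary 1.5 and Theorem 1.6].

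Later, da Silva and Moreira dos Santos [4] described the limit profile and the eigenvalue asymptotics in terms of the planar Lane–Emden equation. They also proved that the Morse index is eventually nondecreasing. I know of no earlier proof of the $C^1$ expansion that is simpler than the one in [7].

That proof applies the implicit function theorem twice in weighted Banach spaces. It needs Fredholm theory, uniform decay estimates, a min–max and compactness argument, and results from [1, 2, 8, 9]. Its hardest step, which occupies [7, Section 4], is to differentiate $U\mapsto|U|^{p-2}$ when $2<p\le3$.

### What is new

The main contribution is the proof of Theorem 1. It uses none of the results or spectral machinery just listed, and it treats all $p>2$ at once. The eigenvalues are obtained from one scalar equation $\Theta(\varepsilon,k)=i\pi$, in which $\Theta$ is analytic and $\partial_k\Theta<0$.

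The conclusions are also stronger than those of [7]. We obtain analyticity up to $\alpha=\infty$, and hence the sharper remainders in (4). A standard truncation removes the upper bound on $p$ in Theorem 2(b).

The individual tools are classical: Prüfer angles, Pohozaev's identity, and the use of an angle as the independent variable, as for Poincaré return maps. The variable $r^{\alpha+2}$ is the square of the one used in [1, 2, 4, 5]. Counting eigenvalues with the solution generated by scaling is also a known device, used for example in [7].

## 2. Proof of Theorem 1

We use the textbook theorem on analytic dependence [3, Chapter 1, §8] in the following form.

**Analytic dependence.** *Let $Y_0$ solve $dY/dx=F(x,Y,\xi_0)$ on a compact real interval $[x_0,x_1]$. Suppose that $F$ is continuous, and holomorphic in $(Y,\xi)$, for $x\in[x_0,x_1]$ and complex $(Y,\xi)$ within a fixed distance of $(Y_0(x),\xi_0)$. Then, for nearby data, the solution exists on $[x_0,x_1]$, and $Y(x_1)$ is analytic in $(Y(x_0),\xi)$. If $F$ is analytic in all variables near the initial point, then $Y(x_1)$ is jointly analytic in these data and the initial time.*

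The first assertion holds because the Picard iterates are holomorphic and converge uniformly. For the second, use Cauchy's theorem for analytic equations to move the initial data to time $x_0$. What matters here is that, away from the initial point, **$F$ need only be continuous in $x$**.

### 2.1. Two initial value problems

Put
$$\beta=\alpha+2,\qquad \varepsilon=\frac{N-2}{\beta}.$$
The condition $\alpha>\alpha_p$ implies $0<\varepsilon<2m$. We treat $\varepsilon\in[0,2m)$ and $k\ge0$ as free parameters. The value $\varepsilon=0$ will give the limit problems.

For a function of $s>0$, write $y'=dy/ds$ and $\dot y=sy'$. If $s$ is a constant multiple of $r^\beta$, where $r=|x|$, then
$$r^2\Delta y=\beta^2(\ddot y+\varepsilon\dot y). \tag{5}$$
If $s$ is a constant multiple of $e^{-t}$, then $d^2y/dt^2=\ddot y$. We therefore study
$$\ddot w+\varepsilon\dot w+sf(w)=0, \tag{6}$$
$$\ddot\psi+\varepsilon\dot\psi+sf'(w)\psi=k(k+\varepsilon)\psi. \tag{7}$$
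Set $\psi=s^kv$, $a=1+\varepsilon$ and $b=1+\varepsilon+2k$. With a normalization at $s=0$, the equations become
$$sw''+aw'+f(w)=0,\qquad sv''+bv'+f'(w)v=0,\qquad w(0)=v(0)=1. \tag{8}$$

*Existence.* For $\operatorname{Re}b>\frac12$, the operator
$$T_bg(s)=\int_0^s\!\int_0^1\tau^{b-1}g(\tau\sigma)\,d\tau\,d\sigma$$
has norm at most $2\delta$ on $C[0,\delta]$, and $y=c-T_bg$ solves $sy''+by'+g=0$. The function $f$ extends holomorphically to the disc $|w-1|<1$ as $w^{p-1}$. For a small $\delta=\delta(p)>0$, the map
$$(w,v)\mapsto\big(1-T_af(w),\ 1-T_b(f'(w)v)\big)$$
is therefore a contraction of the set $\|w-1\|_\infty,\|v-1\|_\infty\le\frac12$ in $C([0,\delta],\mathbb C^2)$. This holds uniformly for $\operatorname{Re}a,\operatorname{Re}b>\frac12$.

The iterates starting from $(1,1)$ are holomorphic in $(a,b)$ and converge uniformly. Together with the integral equations, this shows:

> On $[0,\delta]$, the functions $w,w',v,v'$ are jointly continuous in $(s,\varepsilon,k)$ and holomorphic in $(\varepsilon,k)$.

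By Cauchy's formula, their parameter derivatives are jointly continuous too.

For real $\varepsilon\ge0$, the solution continues to all $s>0$, because
$$\big(sw'^2+\tfrac2p|w|^p\big)'=-(1+2\varepsilon)w'^2\le0$$
and the equation for $v$ is linear. It depends continuously on the parameters. From now on, $w$, $v$ and $\psi=s^kv$ denote these solutions.

*Uniqueness.* Let $b\ge1$, and suppose that $sy''+by'+g=0$, with $y$ and $g$ continuous and bounded for small $s>0$. Since $(s^by')'=-s^{b-1}g$, the function $s^by'$ has a limit at $0$. The limit is zero, because $y$ is bounded and $s^{-b}$ is not integrable at $0$. Hence $y=y(0)-T_bg$.

Gronwall's inequality now shows that a solution of either equation in (8) that is bounded near $0$ is determined by its value at $0$. By scaling, the solutions of (6) that are bounded near $0$ are exactly
$$c\,w(|c|^{p-2}s),\qquad c\in\mathbb R. \tag{9}$$

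### 2.2. The phase of the solution

**Lemma 3.** *We can write $w=\rho\sin\varphi$ and $\dot w=\rho\cos\varphi$, with $\rho>0$ and $\varphi$ continuous on $[0,\infty)$, and $\varphi(0)=\pi/2$. Moreover, $\dot\varphi>0$ for $s>0$, and $\varphi\to\infty$ as $s\to\infty$.*

*Proof.* By (6), the Pohozaev function
$$P=s^\varepsilon\Big(\dot w^2+\varepsilon w\dot w+\frac2p\,s|w|^p\Big)$$
satisfies
$$P(0)=0,\qquad P'=\frac{2-(p-2)\varepsilon}{p}\,s^\varepsilon|w|^p.$$
Since $\varepsilon<2m$, it is positive and nondecreasing for $s>0$. In particular $(w,\dot w)\ne(0,0)$, so the polar coordinates exist, and
$$\rho^2\dot\varphi=\dot w^2-w\ddot w=\dot w^2+\varepsilon w\dot w+s|w|^p\ge s^{-\varepsilon}P>0.$$

Suppose that $\varphi$ is bounded. Then $w$ has one sign for large $s$. Since (6) and $P$ are invariant under $w\mapsto-w$, we may take this sign to be positive. Then, for large $s$,
$$(s^{1+\varepsilon}w')'=-s^\varepsilon w^{p-1}<0.$$
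If $w'$ stayed nonnegative, the right side would stay below a negative constant, which is impossible. So $w'<0$ for all large $s$.

Integration over $[s/2,s]$ now gives $-w'(s)\ge2^{-1-\varepsilon}w(s)^{p-1}$. Thus $(w^{2-p})'$ is bounded below by a positive constant, and $w=O(s^{-m})$. The mean value theorem gives points $s_n\in(n,2n)$ with $|\dot w(s_n)|\le2w(n)$. Since $pm=1+2m$, we get $P(s_n)=O(n^{\varepsilon-2m})\to0$, a contradiction. ∎

Thus the zeros of $w$ are simple, and the $j$-th zero occurs at $\varphi=j\pi$. Let $S=S(\varepsilon)$ be the $K$-th zero.

The substitutions $u=\beta^{2m}y(r^\beta)$ and $U=y(e^{-t})$ turn the radial Hénon equation and the limit equation into (6), with $\varepsilon=0$ in the second case. A function (9) has its $K$-th zero at $s=1$ exactly when $|c|=S^m$. This proves the existence and uniqueness of $u_\alpha$ and $U_\infty$, and gives
$$u_\alpha(r)=(\beta^2S)^m\,w(Sr^\beta),\qquad U_\infty(t)=(-1)^{K-1}S^m\,w(Se^{-t})\Big|_{\varepsilon=0}. \tag{10}$$
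Here $u_\alpha\in C^2(\overline B)$, because $\beta>2$ and both $w'$ and $sw''$ are bounded near $0$.

### 2.3. The phase as independent variable

Let $\theta(s)$ be the continuous polar angle of the nonzero vector
$$s^{-k}(\dot\psi,\psi)=(kv+\dot v,\ v),$$
normalized by $\theta(0)=\operatorname{arccot}k\in(0,\pi/2]$. For $s>0$, we have $\psi(s)=0$ exactly when $\theta(s)\in\pi\mathbb Z$. Define
$$\Theta(\varepsilon,k)=\theta(S(\varepsilon)).$$

**Lemma 4.** *The function $\Theta$ is analytic on $[0,2m)\times[0,\infty)$.*

*Proof.* Put
$$q=s|w|^{p-2}=s\rho^{p-2}|\sin\varphi|^{p-2}.$$
In polar coordinates, (6) and (7) read
$$\begin{aligned}
\dot\varphi&=\cos^2\varphi+\varepsilon\sin\varphi\cos\varphi+q\sin^2\varphi,\\
\dot s&=s,\\
\dot\rho&=\rho\big((1-q)\sin\varphi\cos\varphi-\varepsilon\cos^2\varphi\big),\\
\dot\theta&=\cos^2\theta+\varepsilon\sin\theta\cos\theta+\big((p-1)q-k(k+\varepsilon)\big)\sin^2\theta.
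\end{aligned} \tag{11}$$
By Lemma 3, we may divide the last three equations by the first. This gives a system
$$\frac{dY}{d\varphi}=F(\varphi,Y,\varepsilon,k),\qquad Y=(s,\rho,\theta).$$
The only nonanalytic expression in $F$ is $|\sin\varphi|^{p-2}$. It is now a continuous function of the independent variable alone.

Fix $(\varepsilon_0,k_0)$, and let $\varphi_0$ be the corresponding value of $\varphi(\delta)$. On $[\varphi_0,K\pi]$, both $\rho$ and $\dot\varphi$ have positive minima along this solution. So $F$ is continuous, and holomorphic in $(Y,\varepsilon,k)$, in a complex neighbourhood of the solution.

Since $w\ge\frac12$ on $[0,\delta]$, we have $\varphi_0\in(\pi/2,\pi)$. Hence $F$ is analytic in all variables near the initial point. By §2.1, the initial time $\varphi(\delta)$ and the initial value $(\delta,\rho(\delta),\theta(\delta))$ are analytic in $(\varepsilon,k)$.

By analytic dependence, the value of $Y$ at the fixed time $\varphi=K\pi$ is analytic near $(\varepsilon_0,k_0)$. This value is $(S,\rho(S),\Theta)$. ∎

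The proof shows that $S(\varepsilon)$ is analytic as well.

### 2.4. Solving the equation $\psi(S)=0$

By (11), $\dot\theta=1$ whenever $\theta\in\pi\mathbb Z$. So $\theta$ crosses multiples of $\pi$ only upwards. Therefore $\Theta>0$, and
$$\#\{\text{zeros of }\psi\text{ in }(0,S)\}=\#\{j\ge1:\ j\pi<\Theta\}. \tag{12}$$

**Lemma 5.** *For each $\varepsilon\in[0,2m)$:*

1. *$\partial_k\Theta<0$ for all $k\ge0$;*
2. *$\Theta<\pi$ for large $k$;*
3. *$K\pi<\Theta(\varepsilon,0)<(K+1)\pi$.*

*Proof.* Note that $S$ and $q(s)$ do not depend on $k$.

*Part 1.* The function $\eta=\partial_k\theta$ is continuous at $s=0$ by §2.1, and $\eta(0)=-1/(1+k^2)$. So $\eta<0$ for small $s>0$. Differentiating the last equation of (11) in $k$ gives
$$\dot\eta=A(s)\eta-(2k+\varepsilon)\sin^2\theta\le A(s)\eta,$$
with $A$ continuous. Hence $\eta$ stays negative.

*Part 2.* Let $k^2>(p-1)\max_{[0,S]}q$. Then $\theta(0)<\pi/2$, and on $(0,S]$ we have $\dot\theta<0$ wherever $\theta=\pi/2$. So $\theta<\pi/2$ on $[0,S]$.

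*Part 3.* Applying $s\,d/ds$ to (6) shows that $z=w+(p-2)\dot w$ satisfies
$$\ddot z+\varepsilon\dot z=-(p-1)sf(w)-(p-2)sf'(w)\dot w=-sf'(w)z.$$
Also $z(0)=1$. For $k=0$, uniqueness therefore gives
$$\psi=z=\rho\big(\sin\varphi+(p-2)\cos\varphi\big).$$
As $s$ runs through $[0,S]$, the angle $\varphi$ increases strictly from $\pi/2$ to $K\pi$. The equation $\tan\varphi=-(p-2)$ has exactly $K$ solutions in this range, and $z$ does not vanish at either endpoint. Now apply (12). ∎

By Lemma 5, there are exactly $K$ values of $k\ge0$ for which $\psi(S)=0$. They satisfy
$$k_1(\varepsilon)>\dots>k_K(\varepsilon)>0,\qquad \Theta(\varepsilon,k_i(\varepsilon))=i\pi.$$
By Lemma 4 and the scalar analytic implicit function theorem, each $k_i$ is analytic on $[0,2m)$. Hence the functions
$$\nu_i(\varepsilon)=-k_i(\varepsilon)\big(k_i(\varepsilon)+\varepsilon\big)$$
are analytic, and $\nu_1<\dots<\nu_K<0$.

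### 2.5. Identification of the eigenvalues

Every $\mu<0$ can be written uniquely as $\mu=-\beta^2k(k+\varepsilon)$ with $k>0$. By (5) and (10), the substitution $s=Sr^\beta$ turns the differential equation in (1) into (7). Similarly, for $\nu=-k^2$, the substitution $s=Se^{-t}$ turns the equation in (2) into (7) with $\varepsilon=0$.

Weak solutions of (1) are classical for $0<r\le1$. Conversely, a classical solution on $0<r\le1$ that belongs to $H_0^1(B)$ is a weak solution. This follows from Hardy's inequality and the density of $C_c^\infty(B\setminus\{0\})$ in $H_0^1(B)$.

Near $s=0$, a basis of solutions of (7) is
$$\psi\sim s^k,\qquad \widetilde\psi=\psi\int_s^\delta\frac{d\sigma}{\sigma^{1+\varepsilon}\psi(\sigma)^2}\sim\frac{s^{-k-\varepsilon}}{2k+\varepsilon}.$$
The first solution is bounded. In the ball, its $r$-derivative is $O(r^{\beta k-1})$, so it belongs to $H^1(B)$. The second solution is unbounded. In the ball, it has size $r^{-\beta k-(N-2)}$, so $|x|^{-2}\widetilde\psi^2$ is not integrable near $0$, and Hardy's inequality excludes it.

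In both problems, therefore, an eigenfunction must be a multiple of $\psi$. Moreover, $\psi$ is an eigenfunction exactly when $\psi(S)=0$, that is, when $k=k_i(\varepsilon)$ for some $i$. This proves (3) and identifies the negative eigenvalues of (2) as the numbers $\nu_i(0)$.

Finally, insert the Taylor series of $\nu_i$ at $0$ into (3). For large $\alpha$, we obtain the convergent series
$$\mu_i(\alpha)=\sum_{n=0}^\infty\frac{\nu_i^{(n)}(0)}{n!}\,(N-2)^n(\alpha+2)^{2-n}.$$
This series and its termwise derivative give (4). Since $\nu_i^*<0$, we have $\mu_i'<0$ for large $\alpha$. Theorem 1 is proved. ∎

**Remark.** The convergence of the profiles [7, Proposition 1.1] follows at once. By (10),
$$(N+\alpha)^{-2m}\,u_\alpha\big(e^{-t/(N+\alpha)}\big)=(1+\varepsilon)^{-2m}S^m\,w\big(Se^{-t/(1+\varepsilon)}\big).$$
Since $S$ is continuous in $\varepsilon$ and $w$ is jointly continuous in $(s,\varepsilon)$, the right side tends to $(-1)^{K-1}U_\infty(t)$ uniformly on $[0,\infty)$ as $\varepsilon\to0$.

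## 3. Proof of Theorem 2

We follow the scheme of [7], adding a truncation of the nonlinearity. We use the following general bifurcation theorem. It is [10, Theorem 2.1(i)] in the case where the spectral flow is a difference of Morse indices.

**Bifurcation from a change of Morse index.** *Let $H$ be a separable Hilbert space and $I$ a compact interval. Let $E_\alpha\in C^2(H)$, $\alpha\in I$, be such that $E_\alpha(h)$ and its first two derivatives in $h$ are norm continuous in $(\alpha,h)$. Suppose that $E_\alpha'(0)=0$ and that $E_\alpha''(0)$ is a compact perturbation of the identity for every $\alpha$. If the Hessians $E_\alpha''(0)$ at the two endpoints of $I$ are invertible and have different Morse indices, then there are $\alpha_n\to\alpha_0\in I$ and nonzero $h_n\to0$ with $E_{\alpha_n}'(h_n)=0$.*

By the implicit function theorem, $E_{\alpha_0}''(0)$ is then not invertible.

**Proof of (a).** We first recover the Morse index formula of Amadori and Gladiali [1]. Decompose $L^\alpha$ in spherical harmonics, and let $d_j$ be the dimension of the space of harmonics of degree $j$. In degree $j$, the equation $L^\alpha\Phi=0$ reduces to (7) with $k=j/\beta$, because then $\beta^2k(k+\varepsilon)=\lambda_j$. Its regular solution is $\psi$.

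By Sturm's oscillation theorem [11, Chapter 14], the number of negative Dirichlet eigenvalues of this radial operator equals the number of zeros of $\psi$ in $(0,S)$. Also, $0$ is an eigenvalue exactly when $\psi(S)=0$. By (12) and Lemma 5, the number of zeros is $\#\{n:\ j/\beta<k_n(\varepsilon)\}$. Hence the Morse index of $u_\alpha$ is
$$\sum_{(n,j):\ \mu_n(\alpha)+\lambda_j<0}d_j,$$
and $u_\alpha$ is degenerate exactly when $\mu_n(\alpha)+\lambda_j=0$ for some pair $(n,j)$.

Near $\bar\alpha$, only finitely many of the functions $\mu_n+\lambda_j$ can vanish. Each is strictly decreasing, and at least one vanishes at $\bar\alpha$. This proves (a).

**Proof of (b).** Choose a compact interval $I\subset(\alpha^*,\infty)$ centred at $\bar\alpha$ that contains no other degenerate value. By (10), the map $\alpha\mapsto u_\alpha$ is continuous into $C^1(\overline B)$. Choose $M>\max_{\alpha\in I}\|u_\alpha\|_\infty$, and choose $g\in C_c^1(\mathbb R)$ with $g=f$ on $[-M,M]$. Let $G$ be a primitive of $g$, and define
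$$E_\alpha(h)=\int_B\Big(\tfrac12|\nabla(u_\alpha+h)|^2-|x|^\alpha G(u_\alpha+h)\Big)\,dx,\qquad h\in H_0^1(B).$$

The functions $g$ and $g'$ are bounded and continuous. So $|x|^\alpha g(u_\alpha+h)$ and $|x|^\alpha g'(u_\alpha+h)$ depend continuously on $(\alpha,h)$, in $L^2(B)$ and $L^{N/2}(B)$ respectively. By Sobolev's inequality, $E$ has the required regularity. Also $E_\alpha'(0)=0$, and $E_\alpha''(0)$ is the quadratic form of $L^\alpha$, which is a compact perturbation of the identity on $H_0^1(B)$.

By (a), the bifurcation theorem applies, and necessarily $\alpha_0=\bar\alpha$. We obtain functions $u^n=u_{\alpha_n}+h_n\ne u_{\alpha_n}$ with
$$-\Delta u^n=|x|^{\alpha_n}g(u^n),\qquad \alpha_n\to\bar\alpha,\qquad u^n\to u_{\bar\alpha}\ \text{ in }H_0^1(B).$$
The right sides are uniformly bounded, so elliptic estimates bound $u^n$ in $C^1(\overline B)$. Schauder estimates then bound $u^n$ in $C^{2,\gamma}(\overline B)$ for some $\gamma>0$. Hence $u^n\to u_{\bar\alpha}$ in $C^2(\overline B)$. For large $n$, we have $|u^n|<M$, so $u^n$ solves (H).

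Let $r_1<\dots<r_K=1$ be the zeros of $u_{\bar\alpha}$. They are simple. Choose disjoint thin closed shells in $\overline B$ around the spheres $|x|=r_j$, on which $\partial_ru_{\bar\alpha}\ne0$. For large $n$, the function $u^n$ has the sign of $u_{\bar\alpha}$ on the closure of the complement of the shells, and $\partial_ru^n\ne0$ within the shells.

So each ray from the origin, with direction $\omega$, meets the zero set of $u^n$ exactly once in the $j$-th shell, at a radius $r_{j,n}(\omega)$. We have $r_{K,n}\equiv1$, and the other radii are continuous in $\omega$ by the implicit function theorem. These nested radial graphs divide $B$ into exactly $K$ nodal domains: a topological ball containing $0$, and $K-1$ topological annuli.

Finally, $u^n(0)>0$ for large $n$. If $u^n$ were radial, uniqueness would give $u^n=u_{\alpha_n}$, contradicting $h_n\ne0$. Discarding finitely many terms completes the proof. ∎
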